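# Borsuk's problem in dimension four without a computer: seven parts, and five on a sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two known proofs that every set of diameter one in $\mathbb R^4$ splits into six sets of smaller diameter rest on large computations. We give a short topological method that needs no computation. It falls one part short of that theorem in general, giving seven parts. For a finite set it gives six parts after one point is deleted. For a subset of a three-dimensional sphere it gives the optimal number five, which answers a question of Chalmers.

## 1. Introduction

Let $b_4$ be the least number of parts of smaller diameter that suffices for every bounded subset of $\mathbb R^4$ of positive diameter. The regular simplex gives $b_4\ge5$, and Borsuk [B] asked whether equality holds. The known upper bounds are as follows.

- Lassak [L] proved $b_4\le9$ by hand.
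- Tolmachev and Voronov [TV] proved $b_4\le8$ by computer. (The preprint arXiv:1007.2518 had stated this bound. The recent papers do not count it, and we do not use it.)
- Arman, Bondarenko, Prymak and Radchenko [ABPR] proved $b_4\le7$ by checking 23,494 parameter boxes.
- Chalmers [C] and, independently, Tolmachev [T] proved $b_4\le6$. Both proofs check polyhedral partitions of a four-parameter family of bodies by computer.

**This paper does not reprove $b_4\le6$ at full strength.** It proves the following, with no computation and no result from those papers.

**Theorem 1.** *Every bounded subset of $\mathbb R^4$ of positive diameter can be partitioned into seven sets of smaller diameter.*

**Theorem 2.** *Every finite set $X\subset\mathbb R^4$ of diameter one has a point $v$ such that $X\setminus\{v\}$ can be partitioned into six sets of diameter less than one.*

**Theorem 3.** *Let $K\subset\mathbb R^4$ have diameter one and lie on a sphere of any radius. For every $\varepsilon>0$, the set $K$ can be partitioned into four sets of diameter less than one and one set of diameter less than $\varepsilon$.*

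In Theorem 1 only the proof is new, and Theorem 2 is a by-product of it. Theorem 3 appears to be new. Chalmers [C, §5] asks whether a compact set of diameter one on a sphere of radius at most $1/\sqrt2$ can require six parts, and Theorem 3 shows that it cannot. For finite sets on spheres of larger radius, Kupavskii [Ku] proved that four parts suffice.

The idea is to sweep a hyperplane through the set and stop when the part above it ceases to be two-colourable. A planar crossing argument then shows that the part below is two-colourable. One more colour handles the moment of transition. For sets not on a sphere, we must first spend two further colours on local maxima and minima.

Representing odd cycles of diameters by symmetric curves on $S^2$ comes from the three-dimensional work of Dol'nikov [D] and Swanepoel [Sw]. Using local maxima of a linear function as a colour class is the classical illumination method; see [Sc].

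## 2. Tools

Let $K$ be compact of diameter one. Two points are *neighbours*, written $x\sim y$, if $|x-y|=1$. A set is *independent* if it contains no two neighbours.

A compact independent set has diameter less than one, so it has an open independent neighbourhood. Conversely, a finite open cover of $K$ shrinks to a closed cover. It therefore suffices to cover $K$ by relatively open independent sets.

Call $A\subset K$ *bipartite* if two such sets cover it. If $F$ is compact and not bipartite, and $f$ is continuous, there is a largest $t$ for which $F\cap\{f\ge t\}$ is not bipartite. Indeed, an open set containing $F\cap\{f\ge t\}$ also contains $F\cap\{f\ge t'\}$ for some $t'<t$.

A *drawing* of a compact set $A\subset K$ is a compact set $D=-D\subset S^2$, together with a continuous map $d$ from ordered pairs of neighbours in $A$ to $D$, such that:

- $d(y,x)=-d(x,y)$;
- $d(x,y)$ and $d(x,z)$ are joined by a path in $D$ whenever both are defined.

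**Lemma 4.** *Drawings of two non-bipartite compact sets intersect.*

*Proof.* Let $D$ be a drawing of a non-bipartite set $A$, and let $V=-V$ be an open neighbourhood of $D$. We claim that some component of $V$ contains an antipodal pair.

Otherwise there is a locally constant odd function $\sigma:V\to\{\pm1\}$, and $\sigma(d(x,y))$ depends only on $x$. The points $x$ with value $-1$ form a compact independent set that meets every pair of neighbours in $A$. If $O$ is an open independent neighbourhood of this set, then $A\setminus O$ is compact and independent. So $A$ is bipartite, a contradiction.

Two disjoint drawings would therefore give disjoint symmetric open sets $V,V'$, each containing a simple polygonal path with antipodal ends. In the first path take a shortest subpath $\gamma$ with antipodal ends. Then $\gamma\cup-\gamma$ is a simple closed curve in $V$. The antipodal map exchanges the two discs it bounds, since otherwise it would have a fixed point by Brouwer's theorem. So the second path crosses this curve, a contradiction. ∎

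**Lemma 5.** *Suppose each member of a family of linear hyperplanes in $\mathbb R^d$ contains a nonempty relatively open set, and these sets are pairwise disjoint. Then the unit normals form a set of Hausdorff dimension at most one.*

*Proof.* Each open set contains the graph of a linear function $y\mapsto a\cdot y$ over a closed ball in a coordinate hyperplane, with rational centre $c$ and rational radius $\rho>0$. For two graphs over the same ball, disjointness gives $\rho|a-a'|<|(a-a')\cdot c|$. Thus, for each of the countably many balls, $a$ is a Lipschitz function of the real number $a\cdot c$. ∎

## 3. Wedges

Every set of diameter one lies in a convex body $W$ of constant width one, and $W$ has diameter one [E, Chapter 7]. In Sections 3 and 4 we work in $W$.

Let $u$ be a unit vector. If $x$ maximises and $y$ minimises the scalar product with $u$ on $W$, then $(x-y)\cdot u=1$, so $x-y=u$. Hence the maximiser $\xi(u)$ is unique and depends continuously on $u$. The set
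$$N(x)=\{u:\xi(u)=x\}=\{x-y:y\sim x\}$$
consists of the unit vectors in the convex normal cone at $x$. Any two of them have scalar product at least $1/2$.

Fix a unit vector $e$. Call $h(x)=e\cdot x$ the *height*, and let $\pi$ be the orthogonal projection onto $e^\perp$. A *meridian* is a closed great semicircle from $-e$ to $e$. We need two facts.

**(A)** *If $u,u'$ lie on one meridian and $u\cdot e\le u'\cdot e$, then $h(\xi(u))\le h(\xi(u'))$. Equality holds only if $\xi(u)=\xi(u')$.*

At the poles this follows from the uniqueness of $\xi(\pm e)$. Otherwise $u,u'$ are positive multiples of $v+ae$ and $v+a'e$, with $v\perp e$ and $a\le a'$. If $q=\xi(u')-\xi(u)$ is nonzero, then $q\cdot(v+a'e)>0>q\cdot(v+ae)$, so $q\cdot e>0$.

**(B)** *Let $w=\sum a_iu_i$ be a unit vector, where $u_i\in N(x)$, $a_i\ge0$ and $\sum a_i>1$. Then $p=x-w$ lies in $W$, and $x$ is its only neighbour.*

Indeed, $w\in N(x)$. For $q\in W$, the inequality $|q-x+u_i|\le1$ says that $2(q-x)\cdot u_i\le-|q-x|^2$. Hence
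$$|q-p|^2\le1-\Big(\sum a_i-1\Big)|q-x|^2 .$$

A *wedge* is a tuple $\theta=(x,y,z,r,\lambda)$, where $y,z,r$ are neighbours of $x$ and $\lambda\in[0,1]$. There is a unique $s\ge0$ for which
$$w=\lambda(x-y)+(1-\lambda)(x-z)+s(x-r)$$
is a unit vector, and $s$ depends continuously on $\theta$. Call $x$ the *apex*, $w$ the *direction*, and
$$p=x-w=\lambda y+(1-\lambda)z+s(r-x)$$
the *foot*. The two *ends* of the wedge are $x=\xi(w)$ and $p=\xi(-w)$.

For a function $g$ on $W$ put
$$\Delta g(\theta)=\lambda g(y)+(1-\lambda)g(z)+s\big(g(r)-g(x)\big)-g(p).$$
Then $\Delta h=0$. There are two kinds of wedge.

- If $s=0$, the foot is $y$ or $z$, and $\Delta g(\theta)=0$ for every $g$.
- If $s>0$, then $0<\lambda<1$ and $y\ne z$. By (B), the apex is the only neighbour of the foot.

For continuous $f$ let
$$U(f)=\{x\in W: f(y)<f(x)\text{ for all }y\sim x\}.$$
This set is open and independent. An *upper wedge* of a set $T$ has $x,y,z\in T$ and $f(r)\ge f(x)$. A *lower wedge* of a set $B$ has $x,y,z\in B$ and $f(r)\le f(x)$. For compact $T$ and $B$, their feet satisfy, respectively,
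$$f(p)+\Delta f(\theta)\ge\min_Tf,\qquad f(p)+\Delta f(\theta)\le\max_Bf. \tag{1}$$

**Lemma 6.** *Let $T\subset W\setminus U(f)$ and $B\subset W\setminus U(-f)$ be compact and not bipartite. Then there are unit vectors $u,u'$ on one meridian such that $u$ or $-u$ is the direction of an upper wedge of $T$, $u'$ or $-u'$ is the direction of a lower wedge of $B$, and*
$$h(\xi(u))\le h(\xi(u')).$$

*Proof.* Every $x\in T$ has a neighbour $r$ with $f(r)\ge f(x)$. So upper wedges exist for all neighbours $y,z\in T$ of $x$ and all $\lambda$. The same holds for lower wedges of $B$.

If an upper wedge has direction $\pm e$, take $u=-e$ and any lower wedge. If a lower wedge has direction $\pm e$, take $u'=e$ and any upper wedge.

Otherwise the vectors $\pm\pi w/|\pi w|$, taken over the upper wedges, form a drawing of $T$. Here $d(x,y)$ is the direction of $\pi(x-y)$, and the required paths come from varying $\lambda$. Likewise the lower wedges give a drawing of $B$. Lemma 4 supplies $u,u'$ on one meridian. After negating both if necessary, $u\cdot e\le u'\cdot e$. Now apply (A). ∎

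**Proof of Theorem 2.** Choose $e$ so that the points of $X$ have distinct heights. Put
$$X'=X\setminus\big(U(h)\cup U(-h)\big).$$
We may assume that $X'$ is not bipartite. Let $v$ be its highest point for which $T=X'\cap\{h\ge h(v)\}$ is not bipartite. Then $T\setminus\{v\}$ is bipartite.

Put $B=X'\setminus T$ and apply (1) with $f=h$. Both ends of every upper wedge of $T$ have height at least $h(v)$. Both ends of every lower wedge of $B$ have smaller height. By Lemma 6, $B$ is bipartite. So $X\setminus\{v\}$ is covered by two bipartite sets and two independent sets. ∎

## 4. Seven parts

For an infinite set, the critical level may contain many pairs of neighbours. We therefore move the sweeping surface one independent piece at a time. The functions that move it must be almost annihilated by $\Delta$ on horizontal wedges.

The normal cones at distinct points of $W$ meet only at the origin. So their three-dimensional faces have pairwise disjoint relative interiors (a cone counts as a face of itself). By Lemma 5 we can choose $e$ so that
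$$\text{no normal cone has a three-dimensional face in }e^\perp. \tag{2}$$

Let $\Theta$ be the set of wedges in which $x,y,z,r$ have equal heights and $w$ is not an interior point of $N(x)$ in $S^3$. This set is compact. Indeed, if a wedge has $w$ interior to $N(x)$, then all nearby wedges have the same apex and the same property.

**Lemma 7.** *There are open independent sets $O_1,\dots,O_n$ and continuous real functions $g_1,\dots,g_n$ on $W$ such that, with $\eta=1/(3n)$,*
$$\sum_k g_k=1,\qquad g_k\le\eta\ \text{ outside }O_k,\qquad |\Delta g_k|<\frac{\eta}{2n}\ \text{ on }\Theta .$$

*Proof.* Take a continuous partition of unity $\varphi=(\varphi_1,\dots,\varphi_n)$ whose supports $C_k$ have diameter less than one. We first construct a Borel solution with $\Delta=0$, and then approximate it.

*Step 1: an exact solution.* Let $N_0(x)=N(x)\cap e^\perp$. This is a spherically convex subset of a two-sphere. An *edge* of $N_0(x)$ is a one-dimensional face, possibly $N_0(x)$ itself.

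Call $p$ an *arc point* if $p=x-w$, with $w$ in the relative interior of an edge of $N_0(x)$. If the endpoints of that edge are $x-y$ and $x-z$, then
$$w=a(x-y)+b(x-z),\qquad 0<a,b\le1,\qquad a+b>1 .$$
By (B), $p$ determines $x$, and hence the edge. Define
$$\tilde g(p)=a\varphi(y)+b\varphi(z)-(a+b-1)\varphi(x).$$
At all other points put $\tilde g=\varphi$. Then $\tilde g$ is bounded and its coordinates sum to one.

The function $\tilde g$ is Borel. To see this, order $y,z$ lexicographically. The quadruples $(p,x,y,z)$ above form a Borel set, because the failure of an arc to be a face is a $\sigma$-compact condition. The projection to $p$ is injective, so it has a Borel image and a Borel inverse by the Lusin–Souslin theorem [Ke, §15.A].

None of $x,y,z$ is an arc point. Indeed, $x$ has several neighbours, while $y$ and $z$ have the neighbour $x$ and correspond to extreme points of $N_0(x)$. Hence $\tilde g(x-w)-\tilde g(x)$ is a linear function of $w$ on each closed edge.

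Now take any wedge $\theta=(x,y,z,r,\lambda)\in\Theta$ with $s>0$. The smallest face of $N_0(x)$ containing $w$ contains $x-y$, $x-z$ and $x-r$. If it were two-dimensional, then either $w$ would be interior to $N(x)$ or (2) would fail. So it is an edge, and linearity gives $\Delta\tilde g(\theta)=0$. Thus $\Delta\tilde g=0$ on $\Theta$.

*Step 2: the independent sets.* Let $\widehat C_k$ consist of $C_k$ and all points
$$p=x-a(x-y)-b(x-z)$$
with $|p-x|=1$, $y\in C_k$, $y\sim x$, $z\sim x$, $\eta/2\le a\le1$ and $0\le b\le1$. This set is compact and contains $\{\tilde g_k>\eta\}$.

Suppose $p\in\widehat C_k\setminus C_k$. Then $a+b>1$, so $x$ is the only neighbour of $p$. Now $x\notin C_k$, because $x\sim y$. Also $x\notin\widehat C_k\setminus C_k$, because $x$ has two neighbours $p$ and $y$. Therefore $\widehat C_k$ is independent. Let $O_k$ be an open independent neighbourhood of it.

*Step 3: approximation.* Let $\mathcal G$ be the convex set of continuous maps $g:W\to\mathbb R^n$ satisfying the first two conditions of the lemma. For every finite Borel measure $\mu$ on $W$, we claim that $\tilde g$ lies in the $L^1(\mu)$-closure of $\mathcal G$.

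By Lusin's theorem there is a compact set $F$ such that $\mu(W\setminus F)<\varepsilon$ and $\tilde g|_F$ is continuous. Give each $p\in W$ an open neighbourhood $V_p$ that lies in every $O_k$ containing $p$, and such that $|\tilde g-\tilde g(p)|<\varepsilon$ on $V_p\cap F$. Take a finite partition of unity $\psi_i$ subordinate to sets $V_{p_i}$. Then $\sum_i\psi_i\,\tilde g(p_i)$ belongs to $\mathcal G$, is bounded by $\sup|\tilde g|$, and is within $\varepsilon$ of $\tilde g$ on $F$. This proves the claim.

Suppose that $0$ is not in the uniform closure of $\Delta\mathcal G\subset C(\Theta,\mathbb R^n)$. The Hahn–Banach and Riesz theorems give a finite vector measure $\nu$ on $\Theta$ with
$$\int\Delta g\cdot d\nu\ge1\qquad(g\in\mathcal G).$$
Pushing $\nu$ forward term by term writes the left side as $\int g\cdot dm$. Here $m$ is a finite vector measure on $W$, and the identity holds for every bounded Borel $g$. The integral vanishes for $\tilde g$, which contradicts the claim for $\mu=|m|$. ∎

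**Proof of Theorem 1.** Suppose that seven open independent sets cannot cover $W$. Then $W\setminus U(f)$ is not bipartite for any continuous $f$. Let $\tau(f)$ be the largest $t$ for which $\{f\ge t\}\setminus U(f)$ is not bipartite.

For $\delta>0$ put $f_k=h+\delta(g_1+\dots+g_k)$. Since $f_n=f_0+\delta$, we have $\tau(f_n)=\tau(f_0)+\delta$. So for some $k$,
$$\tau(f_k)-\tau(f_{k-1})\ge\delta/n=3\eta\delta .$$
Fix one $k$ that works along a sequence $\delta\to0$. Write $G=g_1+\dots+g_k$, $f=f_k$ and $\tau=\tau(f)$, and put
$$\begin{aligned}
T&=\{f\ge\tau\}\setminus U(f),\\
A&=\{f_{k-1}\ge\tau-2\eta\delta\}\setminus U(f_{k-1}),\\
B&=\{f\le\tau-\eta\delta\}\setminus U(-f).
\end{aligned}$$
Then $A$ is bipartite, $T$ is not, and $T\cap B=\varnothing$. Since $f\le f_{k-1}+\eta\delta$ outside $O_k$,
$$W=A\cup B\cup U(f_{k-1})\cup U(-f)\cup O_k .$$
By our assumption, $B$ is therefore not bipartite.

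Apply Lemma 6, and put $P=\xi(u)$ and $P'=\xi(u')$. If $P$ is the foot of the upper wedge, let $E$ be the value of $\Delta G$ on that wedge. If $P$ is its apex, let $E=0$. Define $E'$ in the same way for the lower wedge. By (1),
$$f(P)+\delta E\ge\tau,\qquad f(P')+\delta E'\le\tau-\eta\delta .$$
As $h(P)\le h(P')$, subtraction gives
$$G(P)-G(P')+E-E'\ge\eta. \tag{3}$$

Pass to a subsequence on which the choices of apex or foot are constant, all the data converge, and $\tau\to t$. We keep the same letters for the limits. By (1), both ends of the limiting upper wedge have height at least $t$. Both ends of the limiting lower wedge have height at most $t$. Hence $h(P)=h(P')=t$, and (A) gives $P=P'$. So (3) becomes
$$E-E'\ge\eta .$$

We show that $|E|<\eta/2$. The symmetric argument gives $|E'|<\eta/2$, a contradiction.

We have $E=0$ unless $P$ is the foot of a limiting wedge $\theta=(x,y,z,r,\lambda)$ with $s>0$. In that case it suffices, by Lemma 7, to prove that $\theta\in\Theta$.

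The only neighbour of $P=P'$ is $x$. So $x$ is an end of both limiting wedges, and $h(x)=t$. Moreover $h(y),h(z)\ge t$ and $h(r)\ge h(x)$, while
$$t=h(P)=\lambda h(y)+(1-\lambda)h(z)+s\big(h(r)-h(x)\big).$$
Thus $x,y,z,r$ all have height $t$.

Finally, $-u=-u'=w$ in the limit. If $w$ were interior to $N(x)$, then this same point $x$ would be an end of both wedges for all small $\delta$ in the sequence. Since $x$ has several neighbours, it would in each case be an apex, or a foot with $s=0$. It would then lie in $T\cap B=\varnothing$. Hence $\theta\in\Theta$, as required. ∎

## 5. Five parts on a sphere

We prove Theorem 3. We may assume that $K$ is compact and not bipartite. Let its sphere have centre $0$ and radius $R$.

### 5.1. The case $R\ge1/\sqrt2$

Here Lassak's argument [L] is enough. Rescale to the unit sphere. Then $x\cdot y\ge c$ on $K$, where $0\le c<1$, with equality exactly for neighbours.

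Let $q=\sum\lambda_ip_i$, with $p_i\in K$ and $\lambda_i>0$, be the point of $\operatorname{conv}K$ nearest to $0$. Put $m=|q|$ and $p=p_1$. Then
$$m^2\ge c+(1-c)\sum\lambda_i^2>c .$$
Choose coordinates with $q=(m,0,0,0)$ and $p=(m,\sqrt{1-m^2},0,0)$. Every $x\in K\setminus\{p\}$ has $x_1\ge m$ and $x_2<\sqrt{1-m^2}$.

Suppose that $x,y\in K\setminus\{p\}$ project into the same closed quadrant of the last two coordinates. If $x_2y_2\ge0$, then $x\cdot y\ge m^2>c$. If $x_2>0>y_2$, then $x\cdot y>p\cdot y\ge c$. So after a small open ball about $p$ is removed, the quadrants give four compact independent sets.

### 5.2. The case $R<1/\sqrt2$: choice of coordinates

Scale by $(1/2-R^2)^{-1/2}$ and keep the neighbour relation. Then
$$x\cdot y\ge-1\ \text{ on }K,\quad\text{with equality exactly when }x\sim y. \tag{4}$$
Write $\hat x=(1,x)\in\mathbb R^5$, and let $\mathcal C$ be the convex cone generated by these vectors. All scalar products in $\mathcal C$ are nonnegative. Since $K$ lies on a sphere, each $\hat x$ spans an extreme ray.

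Call a linear hyperplane *exceptional* if it is spanned by a three-dimensional face $F$ of $\mathcal C$ and a unit vector $Q\in\mathcal C$ orthogonal to $F$. It contains the relatively open set
$$\{aQ-X:\ a>0,\ X\in\operatorname{relint}F\}.$$
These sets are disjoint for distinct pairs $(Q,F)$. Indeed, $aQ-X=a'Q'-X'$ implies
$$|X-X'|^2=(aQ-a'Q')\cdot(X-X')\le0 ,$$
so $F=F'$ and $Q=Q'$.

By Lemma 5, for almost every unit $e\in\mathbb R^4$, no hyperplane $(-t,e)^\perp$ with $t\in\mathbb R$ is exceptional. The support function of $K$ is differentiable almost everywhere, so we may also require $e\cdot x$ to have a unique maximiser and a unique minimiser on $K$. Fix such an $e$.

Let $t$ be largest such that $K\cap\{e\cdot x\ge t\}$ is not bipartite. Then $t$ is below the maximum of $e\cdot x$. If $t$ is the minimum, removing a small open ball about the lowest point leaves a bipartite set, and we are done.

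So assume that the scalar product with $E=(-t,e)$ takes both signs on $\mathcal C$. Then $\pm E\notin\mathcal C$, and the projection of $\operatorname{conv}\{\hat x:x\in K\}$ to $E^\perp$ misses the origin. Hence some unit vector $E_0\perp E$ has positive scalar product with every $\hat x$.

Take an orthonormal basis beginning with $E_0$ and ending with $E/|E|$. Rescale each $\hat x$ so that its initial coordinate is $1$. This gives a homeomorphic copy of $K$ in $\mathbb R^4$, which we again call $K$. It has the following properties.

- Condition (4) holds.
- Every point of $K$ is extreme in $C=\operatorname{conv}K$.
- The hyperplane $x_4=0$ is not exceptional.
- The largest $t$ for which $K\cap\{x_4\ge t\}$ is not bipartite is $t=0$.

### 5.3. The sweep

Take a continuous partition of unity $g_1,\dots,g_n$ on $K$ whose supports have diameter less than $\varepsilon$ in the original metric. Put $G_k=g_1+\dots+g_k$. For $\delta>0$, let $\tau_k$ be the largest $t$ for which $\{x_4+\delta G_k\ge t\}$ is not bipartite. Then
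$$0=\tau_0\le\tau_1\le\dots\le\tau_n=\delta .$$
Fix $k$ with $\tau_k-\tau_{k-1}\ge\delta/n$ along a sequence $\delta\to0$. Put $G=G_k$, $\sigma=\tau_k-\delta/(2n)$ and
$$T=\{x_4+\delta G\ge\tau_k\},\quad A=\{x_4+\delta G_{k-1}\ge\sigma\},\quad B=\{x_4+\delta G\le\sigma\}.$$
Then $A$ is bipartite, $T$ is not, $T\cap B=\varnothing$, and
$$K=A\cup B\cup\operatorname{supp}g_k .$$
It remains to show that $B$ is bipartite for some $\delta$ in the sequence. Suppose it never is.

A *$T$-pair* consists, in either order, of a point $x\in T$ and a point on a segment between two neighbours of $x$ in $T$ (possibly equal). Define $B$-pairs similarly. Every such pair $(p,q)$ has $p\cdot q=-1$.

Let $\pi$ delete the last coordinate. We have $x_4\ge-\delta$ on $T$ and $x_4\le\delta$ on $B$. So $\pi p\cdot\pi q\le-1+O(\delta)$, and $|\pi(p-q)|$ is bounded away from zero. The directions of these vectors form drawings of $T$ and $B$.

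By Lemma 4 there are a $T$-pair $(p,q)$ and a $B$-pair $(p',q')$ with
$$\pi(p-q)=c\,\pi(p'-q'),$$
where $c>0$ is bounded away from $0$ and $\infty$. By (4), $(\hat p-c\hat p')\cdot(\hat q-c\hat q')\le0$. In coordinates this says
$$(1-c)^2+|\pi(p-cp')|^2+(p_4-cp'_4)(q_4-cq'_4)\le0. \tag{5}$$
One of the last two factors is nonpositive. Reversing both pairs if necessary, assume $p_4\le cp_4'$. Then $p_4$ and $p'_4$ are $O(\delta)$.

Write
$$p=\lambda y+(1-\lambda)z,\qquad p'=\lambda'y'+(1-\lambda')z',$$
with $y,z\in T$ and $y',z'\in B$. Pass to a subsequence on which everything converges. Both factors in (5) have nonnegative limits. So $c\to1$, and $p,p'$ have a common limit $p^*$ of height zero. Also
$$p_4-p_4'\le(c-1)p_4'=o(\delta).$$
The definitions of $T$ and $B$ now give
$$\lambda G(y)+(1-\lambda)G(z)-\lambda'G(y')-(1-\lambda')G(z')\ge\frac1{2n}-o(1).$$

In the limit we therefore have two different representations of $p^*$ as a convex combination of at most two extreme points of $C$. They must come from two non-parallel segments that cross at $p^*$. One segment lies in $\{x_4\ge0\}$ and the other in $\{x_4\le0\}$, so both lie in $\{x_4=0\}$.

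Let $F$ be the smallest face of $C$ containing $p^*$. It contains both segments. If $r\in C$ has scalar product $-1$ with a relative interior point of $F$, then (4) forces $x\cdot r=-1$ throughout $F$. This applies to the limits of $q$ and $q'$, so $F$ has dimension two or three.

*Suppose $\dim F=2$.* Then $F\subset\{x_4=0\}$. The segment between the limits of $q$ and $q'$ contains a point $r$ of height zero. The vector $\hat r$ is orthogonal to the cone over $F$, and together they span the hyperplane $x_4=0$. So this hyperplane is exceptional, a contradiction.

*Suppose $\dim F=3$.* Since $p\cdot q=p'\cdot q'=-1$, the points $p,p'$ lie on the boundary of $C$ in $\mathbb R^4$. For small $\delta$ they therefore lie in the relative interior of $F$. Only one vector $r$ satisfies $x\cdot r=-1$ throughout $F$. Every point of $T$ occurring in $q$ with positive weight has scalar product $-1$ with $p$, so it equals $r$. The same holds for the points of $B$ occurring in $q'$. Thus $r\in T\cap B$, a contradiction.

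This proves Theorem 3. ∎

**Corollary 8.** *Let $K\subset\mathbb R^4$ be compact of diameter one. If some sphere contains at least one point of every pair at distance one, then $K$ splits into six sets of smaller diameter.*

*Proof.* Five open independent sets cover the part of $K$ on the sphere. The rest of $K$ is open and independent. ∎

## 6. What is missing for six

For general sets, the crossing argument fails if the local maxima and minima are left in. Consider the two unit equilateral triangles with vertices
$$\Big(\tfrac1{\sqrt3},0,0,0\Big),\quad\Big(-\tfrac1{2\sqrt3},\pm\tfrac12,0,0\Big)$$
and
$$\Big(\tfrac25,0,\pm\tfrac12,\tfrac1{50}\Big),\quad\Big(0,0,0,\tfrac1{50}+\tfrac{\sqrt{59}}{10}\Big).$$
All squared distances between the two triangles are less than $0.98$, so their union has diameter one. Yet the hyperplane $x_4=1/100$ separates them.

To obtain $b_4\le6$ by this method, it would suffice to arrange that the three independent sets $U(f_{k-1})$, $U(-f)$ and $O_k$ of Section 4 can be replaced by two. I have not been able to do this. For arbitrary sets, the bound six still rests on the computations of [C] and [T].
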